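\documentclass{article}
\usepackage{amsmath,amssymb}
\def\ve{\varepsilon}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\A{{\cal A}}
\def\E{{\cal E}}

\title{The second Painlev\'e transcendent as a special function of the cusp in
nonintegrable equations: a uniform formula for the soft and rigid onset of
oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A second order equation with a small parameter $\ve$ at the derivative and a
general analytic nonlinearity is considered near a cusp catastrophe. The action
of the fast oscillations generated by a slowly varying solution is found. One
formula covers the rigid regime, the soft regime and the exponentially small
oscillations. Its relative error is proved to be $O(\ve^{1/3})$, uniformly
across the Maxwell stratum.
\end{abstract}

\vspace{5mm}

1. The stretching $u=\ve^{1/3}Y$, $t=\ve^{2/3}x$, $\mu=\ve k$ turns the equation
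\begin{equation}
\ve^2u_{tt}+2u^3-tu-\mu=0 \label{model}
\end{equation}
into the second Painlev\'e equation in the form
\begin{equation}
Y_{xx}+2Y^3-xY=k. \label{p2}
\end{equation}
Without the derivative, (\ref{model}) is the canonical equation of the cusp.
Let $t$ decrease, and let the solution at first follow the least of the three
real roots. For $\mu>0$ this root disappears at a fold, and for $\mu<0$ it
persists. The line $\mu=0$ between these cases carries the Maxwell stratum.

Kiselev and Suleimanov \cite{KS} studied $\mu=1$. They argued qualitatively
that beyond the fold the solution becomes an oscillation of Kuzmak type
\cite{Ku}, whose action is the area of the separatrix loop at the fold. They
called this the rigid regime. They conjectured a soft onset of oscillations
near $k=0$ and left the uniform description of that transition open. They also
proposed (\ref{model}) as a model for nonintegrable problems.

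The regimes have been studied separately. The reductions to $P1$ at a fold and
to $P2$ at a pitchfork go back to Haberman \cite{H}. Matched formal expansions
at a fixed fold were constructed by Kiselev \cite{Ki} for (\ref{model}) and by
Diminnie and Haberman \cite{DH} for general potentials. Mar\'ee \cite{Ma} and
Kristiansen \cite{Kr} treated the exactly symmetric pitchfork. For another path
near the cusp, the recent paper \cite{RPS} obtains three separate laws by
physical arguments. Equation (\ref{p2}) itself was studied by the isomonodromy
method by Kapaev \cite{Ka1}, \cite{Ka2} and Miller \cite{Mi}.

We use one result of that theory. It is the case $\alpha=-ik$,
$u^-_{\rm TT}=iY$ of the theorem on the asymptotics as $x\to-\infty$ in
\cite[Section 1]{Mi}. For each fixed real $k$, equation (\ref{p2}) has a unique
solution with $Y=-\sqrt{x/2}+O(x^{-1})$ as $x\to\infty$, $|\arg x|<2\pi/3$. It
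is real on the real axis, and as $x\to-\infty$
\begin{equation}
Y=\sqrt{\Lambda}\,|x|^{-1/4}\sin\vartheta(x)+O(x^{-1}),\qquad
\Lambda=\frac1\pi\ln(1+e^{2\pi k}), \label{miller}
\end{equation}
where $\vartheta$ is real and continuous, and $|\vartheta|\sim\frac23|x|^{3/2}$.

In the present work we find the action, uniformly in $\mu$, for every equation
\begin{equation}
\ve^2u_{tt}+f(u,t,\mu)=0,\qquad
f=2u^3-tu-\mu+\sum_{i+2j+3l\ge4}f_{ijl}\,u^it^j\mu^l, \label{main}
\end{equation}
with a convergent real series. Any real analytic $f$ with
$f=f_u=f_{uu}=f_t=0$, $f_{uuu}>0$, $f_{ut}f_\mu\ne0$ at the origin takes this
form after a linear rescaling of $u,t,\mu,\ve$. Neither symmetry nor
integrability is assumed, and no relation between $\ve$ and $\mu$ is imposed.

\bigskip

2. We now state the result. Put $V=\int f\,du$ and $\delta=|\mu|^{1/3}$. Fix a
small $T>0$ and numbers $0<T_1\le T/2$, $M>0$. For small $\mu$ the equation
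$f=0$ has three small real roots near $t=T$ and one near $t=-T$. Let $r_+(t)$
be the least of the three and $r_-(t)$ the single one.

A real solution $u_\pm$ of (\ref{main}) is called {\it slow} if it is
holomorphic in the disc $|t\mp T|\le T_1$ and satisfies
$|u_\pm-r_\pm|\le M\ve^2$ there. Such solutions exist when $T_1$ is small and
$M$ is large (Note 2).

We continue $u_+$ to $t=-T$. Its {\it action} $J$ is the area enclosed by the
level curve of $p^2/2+V(q,-T,\mu)$ through the point
$$
q=r_-+u_+-u_-,\qquad p=\ve(u_+-u_-)_t\qquad(t=-T).
$$
To leading order this is the constant $c_0$ that selects the Kuzmak solution in
\cite{KS}. Subtracting $u_-$ removes the algebraic background, which would hide
exponentially small oscillations.

The answer is expressed through the fold $(u_*,t_*)$. This is the solution of
$f=f_u=0$ with $u_*=-(\mu/4)^{1/3}(1+O(\delta))$, where $\arg\mu$ is $0$ or
$\pi$. It is complex for $\mu<0$. Put
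$$
g=-12f_t/f_{uu}\big|_{(u_*,t_*,\mu)}=1+O(\delta).
$$
For $\mu>0$ let $A$ be the area of the loop
$p^2/2+V(q,t_*,\mu)=V(u_*,t_*,\mu)$. For $\mu<0$ let
$$
B=2\Im\int\sqrt{f_u}\,dt .
$$
Here the integral is taken along the curve $f=0$, with $u$ running over the
segment from $\Re u_*$ to $u_*$, and $\sqrt{f_u}>0$ at the start. Define
$$
S=A/g\quad(\mu>0),\qquad S=-B\quad(\mu<0),\qquad S=0,\ g=1\quad(\mu=0).
$$
The calculations below give $S=2\pi\mu(1+O(\delta))$.

\medskip
{\bf Theorem.} {\it Let $T$ be sufficiently small. For any $T_1$ and $M$ there
are $\ve_0,\mu_0,C>0$ with the following property. If $0<\ve\le\ve_0$,
$|\mu|\le\mu_0$ and $u_\pm$ are slow, then $u_+$ continues to $[-T,T]$ and}
\begin{equation}
J=\ve\,|g|\,\ln\big(1+e^{S/\ve}\big)\,(1+{\cal R}),\qquad
|{\cal R}|\le C\ve^{1/3}. \label{law}
\end{equation}

{\bf Note 1.} The error is relative, although $J$ ranges from exponentially
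small values to values of order one. The contribution of this paper is the
single formula (\ref{law}) with its uniform error. Two of the tools are known.
In Section 6 two solutions are compared near a complex singularity, as in
\cite{KrS}. In Section 8 changes of the action are summed turn by turn, as in
\cite{N}, \cite{CET}.

\medskip
The proof occupies Sections 3--8. With a large constant $K$ we distinguish
three cases:
$$
{\rm I}:\ \mu<-K\ve,\qquad {\rm II}:\ |\mu|\le K\ve,\qquad {\rm III}:\ \mu>K\ve.
$$
In each case (\ref{main}) is compared with a {\it model}: equation
(\ref{model}) with the same $\ve$ and with a parameter $\mu^\circ$. We take
$\mu^\circ=-B/(2\pi)$ in case I and $\mu^\circ=\mu$ otherwise. The sign $\circ$
marks quantities of the model, and $\Lambda$ is taken at $k=\mu^\circ/\ve$. The
letters $c,C$ denote positive constants independent of $\ve$ and $\mu$. Large
constants $L,K,R$ are chosen in this order, and $\ve_0,\mu_0$ are chosen last.

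\bigskip

3. Let $r(t)$ be a simple root of $f$, and let $\omega^2=f_u(r,t,\mu)$. The
Liouville substitution $dz=\ve^{-1}\omega\,dt$, $u=r+(\ve/\omega)^{1/2}W$ gives
\begin{equation}
W''+W=N(z,W)=N_0(z)+N_1(z)W+N_2(z,W)W^2. \label{liou}
\end{equation}
Here the prime denotes $d/dz$, and
$$
N_0=-(\ve/\omega)^{3/2}r_{tt},\qquad
N_1=-\ve^2\omega^{-3/2}(\omega^{-1/2})_{tt},
$$
$$
N_2=-\ve^{1/2}\omega^{-5/2}\,\frac{f(u,t,\mu)-\omega^2(u-r)}{(u-r)^2}.
$$
For $r$ we take the continuations of $r_\pm$. In case I they form one branch,
and in case III only $r_+$ is used. We fix $z$, a set $\Omega$ and a weight $d$
as follows.

In case I put $b=B/(2\ve)$ and $z(t_*)=ib$, so that $z$ is real for real $t$.
The set $\Omega$ is the strip $0\le\Im z\le b-L$, and $d=|z-ib|$. Our choice of
$\mu^\circ$ will give $b^\circ=b$.

In case II put $z=\pm R^{3/2}$ at $t=\pm R\ve^{2/3}$. The set $\Omega$ consists
of the real rays $|z|\ge R^{3/2}$, and $d=|z|$.

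In case III put $z(t_*)=0$. The set $\Omega$ is the ray $z\ge L$, and $d=z$.

For (\ref{main}) we always cut $\Omega$ down to $Z_-\le\Re z\le Z_+$, where
$Z_\pm=z(\pm T)$ and $|Z_\pm|\asymp1/\ve$. Put
$$
\kappa=(\ve d)^{1/3},\qquad \hat W=g^{-1/2}W,\qquad
\hat N(z,W)=g^{-1/2}N(z,g^{1/2}W).
$$

{\bf Lemma 1.} {\it In the disc of radius $cd$ about any point of $\Omega$, and
for $|W|\le cd^{1/2}$, the coefficients of $N$ and $N^\circ$ are holomorphic and
satisfy
\begin{equation}
|N_0|\le Cd^{-3/2},\qquad |N_1|\le Cd^{-2},\qquad |N_2|\le Cd^{-1/2}.
\label{coef}
\end{equation}
The coefficients of $\hat N-N^\circ$ satisfy (\ref{coef}) with an extra factor
$\kappa$. The constants do not depend on $L,K,R$.}

\medskip
On the real axis in cases I and II we have $\delta\le C\kappa$, so there
$\hat N$ may be replaced by $N$.

{\it Proof.} The function
$f_\lambda(U,s,\mu)=\lambda^{-3}f(\lambda U,\lambda^2s,\lambda^3\mu)$ is
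holomorphic in $\lambda$ and equals the cubic at $\lambda=0$. The stretching
$u=\lambda U$, $t=\lambda^2s$ replaces $f,\mu,\ve$ by
$f_\lambda,\mu\lambda^{-3},\ve\lambda^{-3}$. It leaves $z,W,N$ unchanged.

We first check that the model has no other singularity in the strip of case I.
For the cubic with $\mu=-1$ put $r=-(\frac12\sinh\zeta)^{2/3}$ and
$s=2r^2+1/r$, in the half-strip $\Re\zeta>0$, $|\Im\zeta|<\pi/2$. Then
$$
\phi=\int\omega\,ds=\tfrac13\sinh2\zeta+2\zeta-\tfrac43\coth\zeta,\qquad
\phi_\zeta=\frac{4\cosh^4\zeta}{3\sinh^2\zeta}\ne0 .
$$
The fold is $\zeta=i\pi/2$, where $\phi=i\pi$. Thus $B=2\pi|\mu|$ for the cubic.

The derivative $\phi_\zeta$ is real and nonpositive on the sides of the
half-strip, so $|\Im\phi|\ge\pi$ on them. Also $\phi\to\infty$ as $\zeta\to0$ or
$\infty$. Hence $\phi$ is a proper unbranched map over the strip
$|\Im\phi|<\pi$. It takes a large positive value exactly once, so it has one
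sheet. This sheet reaches the fold, since
$\phi-i\pi\sim-\frac4{15}(\zeta-i\pi/2)^5$ opens the corner to the angle
$5\pi/2$. At the two ends of the strip $s\sim\pm{\rm const}\,|\phi|^{2/3}$.

Now fix a small $c'>0$. At a point with $\ve d\ge c'\delta^3$ take
$\lambda=\kappa$, which is small together with $T$. The new small parameter is
$1/d$. The stretched model root and its arguments lie in a fixed compact set of
simple roots. The root, $\omega$, the integral $\int\omega\,ds$ and its local
inverse differ from those of the model by $O(\lambda)$ on discs of fixed size.
For the integral, note that each smaller dyadic scale $\lambda'$ contributes
$O(\lambda'^4/\lambda^3)$ to the difference. The formulas for $N_j$ now give both
assertions.

Points with $\ve d<c'\delta^3$ occur only in cases I and III. Take
$\lambda=\delta$, $h=\ve/\delta^3$ and $\xi=z-z(t_*)$. The deviation $v$ of the
root from its value at the fold is a local coordinate on the root curve. Up to
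nonvanishing holomorphic factors, $s-s_*$, $\omega^2$ and $(h\xi)^2$ equal $v^2$,
$v$ and $v^5$. So $\chi=(h\xi)^{2/5}$ is also a coordinate. It follows that
$\xi^{3/2}N_0$, $\xi^2N_1$, $\xi^{1/2}N_2$ are holomorphic functions of $\chi$,
$\delta$ and $\xi^{-1/2}W$, which gives (\ref{coef}).

At $\chi=0$ only the terms $\frac12f_{uu}(u-u_*)^2+f_t\,(t-t_*)$ of $f$
contribute. They give
$$
N=\frac{4\gamma}{25}\,\xi^{-3/2}-\frac9{100}\,\xi^{-2}W
-\frac1{2\gamma}\,\xi^{-1/2}W^2,\qquad \gamma^2=\frac{5g}{24}.
$$
Thus the leading part of $\hat N$ does not depend on $\delta$. Since
$\chi/\chi^\circ=1+O(\delta)$, the difference $\hat N-N^\circ$ gains the factor
$\delta|\chi|=\delta(hd)^{2/5}\le\delta(hd)^{1/3}=\kappa$. $\square$

\bigskip

4. We next continue the slow solutions towards the singularity. Let $W_\pm$
correspond to $u_\pm$. In case III only the sign $+$ is meant.

\medskip
{\bf Lemma 2.} {\it Let $L$ be large. On the part $\pm\Re z\ge0$ of $\Omega$ the
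model has a solution $W_\pm^\circ$, real for real $z$, which is $O(d^{-3/2})$
together with its derivative. The solution $W_\pm$ continues to this part with
the same bounds, and
\begin{equation}
|\hat W_\pm-W_\pm^\circ|+|(\hat W_\pm-W_\pm^\circ)'|\le C\kappa d^{-3/2}.
\label{slow}
\end{equation}
The constants do not depend on $L$. The solution $W_+^\circ$ corresponds to the
function $Y$ of (\ref{miller}).}

\medskip
{\it Proof.} For $\tilde W=W-N_0$, equation (\ref{liou}) reads
$$
\tilde W''+\tilde W=G,\qquad G=-N_0''+N_1W+N_2W^2 .
$$
Suppose that $\tilde W=O(d^{-3/2})$. Lemma 1 and Cauchy's estimates give
$G=O(d^{-7/2})$ and $G_{\tilde W}=O(d^{-2})$. For $n>1$, the integral of $d^{-n}$
over the outward horizontal ray from $z$ is $O(d(z)^{1-n})$.

For the model, the equation
$\tilde W(z)=\int_0^\infty\sin l\;G(z\pm l,\tilde W(z\pm l))\,dl$ is therefore a
contraction on the holomorphic functions with $|\tilde W|\le d^{-3/2}$. Its
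fixed point gives $W^\circ_\pm$.

By Cauchy's estimate in the sector, $Y_{xx}=O(x^{-3/2})$ as $x\to+\infty$. By
(\ref{p2}), $Y$ then differs from the root by $O(x^{-5/2})$, which means
$W=O(d^{-3/2})$. The difference of two such solutions tends to zero and solves
$w''+w=O(d^{-2})w$, so it vanishes. This identifies $W_+^\circ$.

The segment $\Re z=Z_\pm$ of $\Omega$ corresponds to $|t\mp T|\le C\mu_0$. By the
definition of a slow solution, $\tilde W$ and $\tilde W'$ are $O(d^{-3/2})$ on
it. Move inwards along horizontal lines. The norm
$(|\tilde W|^2+|\tilde W'|^2)^{1/2}$ grows at a rate at most $|G|$. While it is
$O(d^{-3/2})$, it thus gains at most $O(d^{-5/2})$, so the bound persists for
$d\ge L$.

The same norm of the difference between the solutions for $\hat N$ and $N^\circ$
grows at a rate at most $C\kappa d^{-7/2}$ plus $Cd^{-2}$ times itself. Initially
it is $O(\kappa d^{-3/2})$, because $\kappa\asymp1$ there. Since
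$\kappa d^{-3/2}$ increases inwards, Gronwall's inequality gives (\ref{slow}).
$\square$

\medskip
{\bf Note 2.} Slow solutions can be constructed in the rhombus
$|\Re z-Z_\pm|+|\Im z|\le c|Z_\pm|$. Let $z_b,z_t$ be its bottom and top
vertices. The operator
$$
G\mapsto\frac1{2i}\int_{z_b}^ze^{i(z-l)}G(l)\,dl
-\frac1{2i}\int_{z_t}^ze^{-i(z-l)}G(l)\,dl
$$
is a right inverse of $\partial_z^2+1$. It preserves reality and has norm at most
$\sqrt2$ on bounded holomorphic functions. By (\ref{coef}), its composition with
$N$ is a contraction on a ball $|W|\le C\ve^{3/2}$. The fixed point has
$u-r_\pm=O(\ve^2)$ in a fixed disc.

\bigskip

5. In cases I and II the outgoing oscillations are weakly nonlinear. Write both
$u_+$ and $u_-$ in the Liouville variables of $r_-$. For real $z$ put
$w=W_+-W_-$ and $\psi=w+iw'$. Let $z_1\le0$ be a real point of $\Omega$, and let
$d_1,\kappa_1$ be the values of $d,\kappa$ at $z_1$.

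\medskip
{\bf Lemma 3.} {\it Let $\Lambda\le\Lambda_1$, and let $d_1$ be large depending on
$\Lambda_1$. Then $|\psi^\circ(z_1)|^2\asymp\Lambda$. If in addition
$\psi(z_1)/\psi^\circ(z_1)=1+O(\kappa_1)$ and $\kappa_1$ is small, then $u_+$
continues to $t=-T$ and}
\begin{equation}
J=\pi\ve\Lambda\,\big|\psi(z_1)/\psi^\circ(z_1)\big|^2\,(1+O(\ve^{1/3})).
\label{out}
\end{equation}

{\it Proof.} For bounded $w$, Lemmas 1 and 2 give
$$
w''+w=p_2w^2+p_3w^3+O(d^{-3/2}w),
$$
with a remainder holomorphic in $w$. Here $p_2=N_2(z,0)=O(d^{-1/2})$,
$p_3=\partial_WN_2(z,0)=O(d^{-1})$, and $p_2',p_3'=O(d^{-3/2})$.

Apply the third order Birkhoff substitution for the anharmonic oscillator,
$$
e^{\ell-i\theta}=\psi+p_2H_2+p_2^2H_3+p_3\tilde H_3 .
$$
Here $H_2,H_3,\tilde H_3$ are fixed homogeneous polynomials in $\psi,\bar\psi$ of
the indicated degrees. We obtain
$$
\ell'=G_1,\qquad \theta'=1-\nu e^{2\ell}+G_2,\qquad
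\nu=\tfrac38p_3+\tfrac5{12}p_2^2=O(d^{-1}).
$$
For $\ell$ bounded above, the functions $G_j(\ell,\theta,z)$ and their
derivatives in $\ell,\theta$ are $O(d^{-3/2})$. The differences of $p_j,\nu,G_j$
from those of the model carry the extra factor $\kappa$.

In particular $\ell$ varies by $O(d_1^{-1/2})$ on $z\le z_1$, so an upper bound
on it persists in either direction. By (\ref{miller}),
$\limsup_{z\to-\infty}|w^\circ|=\sqrt\Lambda$. The equation then bounds the second
derivative of $w^\circ$, and hence the first. So $\ell^\circ$ has a limit, and
$e^{2\ell^\circ(-\infty)}=\Lambda$. This proves the first assertion and the
continuation of $u_+$.

The differences $\Delta\ell=\ell-\ell^\circ$ and $\Delta\theta=\theta-\theta^\circ$
are $O(\kappa_1)$ at $z_1$. Let $D=\max|\Delta\ell|$ on $[Z_-,z_1]$. Gronwall's
inequality for the second equation gives
$$
|\Delta\theta|\le C\kappa+CD\big(1+\ln(d/d_1)\big).
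$$
Insert this in the first equation. Since $\kappa d^{-3/2}=\ve^{1/3}d^{-7/6}$ is
integrable,
$$
|\Delta\ell(z)-\Delta\ell(z_1)|\le Cd_1^{-1/2}(\kappa_1+D).
$$
Hence $D=O(\kappa_1)$, and $\Delta\ell$ changes by
$O(d_1^{-1/2}\kappa_1)=O(\ve^{1/3})$. To the same accuracy,
$\Delta\ell(z_1)=\ln|\psi(z_1)/\psi^\circ(z_1)|$.

Finally, $e^{2\ell^\circ(Z_-)}=\Lambda(1+O(\ve^{1/2}))$. The harmonic approximation
of the well at $t=-T$ gives $J=\pi\ve e^{2\ell(Z_-)}(1+O(\ve^{1/2}))$. Together
these relations give (\ref{out}). $\square$

\medskip
This settles case II. There $\Lambda$ lies between two positive constants. Fix $R$
so large that Lemma 3 applies at $z_1=-R^{3/2}$. On $|x|\le R$, equation
(\ref{main}) is a regular $O(\ve^{1/3})$ perturbation of (\ref{p2}). Real
solutions of (\ref{p2}) exist for all $x$, because the energy
$\frac12(Y_x^2+Y^4-xY^2)-kY$ has derivative $-Y^2/2$.

By (\ref{slow}), the Cauchy data of $u_\pm$ at $x=\pm R$, in the variables of
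(\ref{p2}), are within $O(\ve^{1/3})$ of those of the model. Therefore
$\psi(z_1)/\psi^\circ(z_1)=1+O(\ve^{1/3})$. Also $g=1+O(\ve^{1/3})$ and
$S/\ve=2\pi k+O(\ve^{1/3})$. So (\ref{out}) gives (\ref{law}).

\bigskip

6. In case I both slow solutions are defined on the segment $z=iy$,
$0\le y\le b-L$, where $d=b-y$. By Lemmas 1 and 2, the difference
$\hat w=\hat W_+-\hat W_-$ satisfies a linear equation
$$
\hat w_{yy}=(1-q)\hat w,\qquad |q|\le Cd^{-2},\qquad
|q-q^\circ|\le C\kappa d^{-2}.
$$
Here $q$ is the mean of $\hat N_W$ between $\hat W_-$ and $\hat W_+$. Put
$$
\alpha=\tfrac12e^{b-L-y}(\hat w+\hat w_y),\qquad
\beta=\tfrac12e^{b-L-y}(\hat w-\hat w_y).
$$
Since $g^{1/2}\hat w$ is real for real $z$, we have
$\beta(0)=(|g|/g)\overline{\alpha(0)}$. Hence
\begin{align*}
\alpha(y)&=\alpha(b-L)+\frac12\int_y^{b-L}q(\alpha+\beta)\,dl,\\
\beta(y)&=\frac{|g|}{g}e^{-2y}\,\overline{\alpha(0)}
+\frac12\int_0^ye^{-2(y-l)}q(\alpha+\beta)\,dl .
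\end{align*}
Since $\int|q|\le C/L$, for large $L$ the solution of such a system is bounded by
a constant times its free terms. In particular $\alpha,\beta=O(1)$.

Put $\tilde\beta=\beta-(|g|/g-1)e^{-2y}\overline{\alpha(0)}$. The pair
$(\alpha-\alpha^\circ,\tilde\beta-\beta^\circ)$ satisfies the system of the model
with free terms bounded by a constant times
$$
|\alpha(b-L)-\alpha^\circ(b-L)|+\int|q-q^\circ|\,dy+\delta\int|q|e^{-2y}dy .
$$
The first term is $O(\ve^{1/3})$ by (\ref{slow}). The second is $O(\ve^{1/3})$
because $d^{-5/3}$ is integrable. The third is $O(\delta b^{-2})=O(\ve^{1/3})$
because $\delta\asymp(\ve b)^{1/3}$. Thus $\alpha(0)=\alpha^\circ(0)+O(\ve^{1/3})$.

Now use Lemma 3 with $z_1=0$ and $\Lambda_1=1$, which is possible since
$d_1=b\ge K$. We have
$$
\psi(0)=2g^{1/2}e^{L-b}\alpha(0),\qquad \pi\Lambda=\ln(1+e^{-2b})\asymp e^{-2b}.
$$
The first assertion of the lemma gives $|\alpha^\circ(0)|\ge ce^{-L}$, and $L$ is
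fixed. Therefore $\psi(0)/\psi^\circ(0)=g^{1/2}(1+O(\ve^{1/3}))$. This is
$1+O(\kappa_1)$, as $\kappa_1\asymp\delta$. Since $-2b=S/\ve$, formula (\ref{out})
gives (\ref{law}) in case I.

\bigskip

7. In case III the oscillations are strongly nonlinear, and we follow them turn
by turn. Put
$$
h=\ve/\mu<1/K,\qquad v=(u-u_*)/\delta,\qquad \tau=(t_*-t)/\delta^2 .
$$
In the fast time, (\ref{main}) becomes
\begin{equation}
\dot v=p,\qquad \dot p=-P_v(v,\tau,\delta),\qquad \dot\tau=h. \label{sys}
\end{equation}
The potential $P$ is holomorphic, $P(0,\tau,\delta)=0$ and $P(v,0,\delta)=O(v^3)$.
With $a=4^{-1/3}$,
$$
P(v,\tau,0)=\tfrac12v^3(v-4a)+\tfrac12\tau v(v-2a).
$$
In this section $h$ and $\delta$ are independent complex parameters. The model is
$\delta=0$.

The energy $E=p^2/2+P$ satisfies $\dot E=hP_\tau$. For a frozen $\tau\ge0$, let
$\A(E,\tau,\delta)$ be the area inside the level curve, and let $\Pi=\A_E$ be the
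period. The area of the loop, $\A_*(\delta)=A/\mu$, is holomorphic in $\delta$, and
$$
\A_*(0)=2\int_0^{4a}\sqrt{v^3(4a-v)}\,dv=2\pi .
$$
Put $I=\A-\A_*$. We call a {\it vertex} a moment at which $p=0$ and $v$ is the
largest root of $P=E$.

\medskip
{\bf Lemma 4.} {\it There is $c_1>0$ with the following property. Let
$0<v_0\le c_1$, and let complex initial values and parameters satisfy
$$
|E|\le c_1v_0^3,\quad |\tau|\le c_1v_0^2,\quad |\delta|\le c_1,\quad
|h|(v_0^{1/2}+|\delta|)\le c_1v_0^3 .
$$
Then the passage from the section $v=v_0$ to the vertex, or from the vertex to
this section, is holomorphic. It changes $E$ by $O(|h|(v_0^{1/2}+|\delta|))$ and
$\tau$ by $O(|h|v_0^{-1/2})$.}

\medskip
{\it Proof.} Let $\Theta(\delta)$ be the time integral of $P_\tau$ over half of the
loop $E=\tau=0$. It is holomorphic, and
$$
\Theta(0)=\frac12\int_0^{4a}\frac{v-2a}{\sqrt{v(4a-v)}}\,dv=0 .
$$
Hence $\Theta=O(\delta)$. (That (\ref{model}) is degenerate among the equations of
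\cite{DH} was remarked in \cite{Ki}.)

On $v_0\le v\le2a$ take $v$ as the independent variable. Put
$p_0^2=-2P(v,0,\delta)$, so that $|p_0|\asymp v^{3/2}$. As long as
\begin{equation}
|E|+|\tau|v\le c_1^{1/2}v_0^2v, \label{boot}
\end{equation}
we have $p=\pm p_0(1+O(c_1^{1/2}v_0^2v^{-2}))$. Therefore
$$
\frac{d\tau}{dv}=O(hv^{-3/2}),\qquad
\frac{dE}{dv}=\pm h\Big[\frac{P_\tau(v,0,\delta)}{p_0}+O(v_0^2v^{-5/2})\Big],
$$
and the bracket is $O(v^{-1/2})$. The arc between $v=2a$ and the vertex takes a
bounded time and is a regular $O(v_0^2)$ perturbation of an arc of the loop.

Starting from the section, the change of $E$ up to the point $v$ is
$O(hv^{1/2})$. Starting from the vertex, it is $h(\Theta+O(v^{1/2}))$. In both
cases $\tau$ changes by $O(hv_0^{-1/2})$. These bounds give (\ref{boot}) with
$Cc_1$ in place of $c_1^{1/2}$. So for small $c_1$ it holds throughout. $\square$

\medskip
Let $\Phi_h:(E,\tau)\mapsto(E^+,\tau^+)$ take the values at one vertex to those at
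the next. Fix a real point with $\tau\ge0$ and $|I|\le1$, other than $E=\tau=0$.

\medskip
{\bf Lemma 5.} {\it The map $\Phi_h$ and the functions $I,\Pi$ are holomorphic in
the following complex domains.

{\rm(a)} If $\tau\le1$, put $\rho=\tau^{1/2}+|E|^{1/3}$, $m=\rho^{5/2}$ and
$\eta=|h|(\rho^{1/2}+|\delta|)\rho^{-3}$. Let $E,\tau$ vary within $c\rho^3,c\rho^2$
of their fixed values, with $|\delta|\le c$ and $\eta\le c$. There
\begin{equation}
E^+-E=O(\rho^3\eta),\qquad |\Pi|\asymp\rho^{-1/2},\qquad
I=O(\rho^{5/2}+|\delta|\rho^2). \label{near}
\end{equation}

{\rm(b)} If $\tau\ge1$, put $m=1$ and $\eta=|h|\tau^{-3/4}$. Let the coordinates
$I,\tau$ vary within $c,c\tau$ of their fixed values, with
$|\delta|\le c\tau^{-1/2}$ and $\eta\le c$. There $|\Pi|\asymp\tau^{-1/2}$.

In both domains}
\begin{equation}
I^+-I=O(m\eta^3),\qquad \tau^+-\tau=h\Pi\,(1+O(\eta)). \label{step}
\end{equation}

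{\it Proof.} We first prove everything except (\ref{step}), together with the
weaker bounds
\begin{equation}
I^+-I=O(m\eta),\qquad \tau^+-\tau=O(h\Pi). \label{weak}
\end{equation}
If $\rho$ is bounded below and $\tau$ above, the frozen orbits form a compact
family of regular closed curves. Analytic dependence on parameters then suffices.

Let $\rho$ be small. Apply Lemma 4 with $v_0=M_1\rho$ and a large fixed $M_1$. For
$v\le v_0$ put $v=\rho Q$, $\tau=\rho^2X$, and multiply the time by $\rho^{1/2}$.
This gives
$$
\ddot Q=6aQ^2+aX+O(\rho+|\delta|),\qquad \dot X=h\rho^{-5/2}.
$$
In the frozen limit equation $X\ge0$, and the energy levels in question form a
compact family without equilibria. So the orbit returns to $Q=M_1$ transversally,
in a time bounded above and below. Joining the three arcs gives the holomorphy of
$\Phi_h$ and the bounds on $E^+-E$, $\tau^+-\tau$ and $\Pi$.

To first order in $h$, integration over one period gives
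\begin{equation}
\Phi_h={\rm id}+h(-\A_\tau,\A_E)+O(h^2). \label{first}
\end{equation}
So $I_E$ and $I_\tau$ are holomorphic, with $I_E=O(\rho^{-1/2})$ and
$I_\tau=O(\rho^{1/2}+|\delta|)$. Integrating them from the origin along
$(l^3E,l^2\tau)$, $0<l\le1$, continues $I$ and gives its bound in (\ref{near}).
The same estimates give the first bound in (\ref{weak}).

Now let the fixed value $\tau=\tau_0$ be large. Let $v_e(\tau)$ be the bottom of
the well, so that $dv_e/d\tau=O(\tau_0^{-1/2})$. Make the area-preserving
substitution $v=v_e+\tau_0^{-1/4}q_1$, $p=\tau_0^{1/4}q_2$, and multiply the time
by $\tau_0^{1/2}$. Then
$$
\dot q_1=q_2+O(\eta),\qquad \dot q_2=-q_1\big(1+O(c+\tau_0^{-3/4})\big),\qquad
\dot\tau/\tau_0=h\tau_0^{-3/2}.
$$
This is a small holomorphic perturbation of a harmonic oscillator of amplitude
$\asymp1$, and it is within $O(\eta)$ of the frozen system. This gives (b) and
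(\ref{weak}). It also shows that $I$ varies by $O(\eta)$ between two vertices.

It remains to improve (\ref{weak}). System (\ref{sys}) is invariant under a
simultaneous change of sign of the time, $p$ and $h$. Hence
$\Phi_{-h}=\Phi_h^{-1}$. By (\ref{first}), $I\circ\Phi_h-I=h^2F+O(h^3)$ for some
function $F$. Applying $\Phi_h$ and then $\Phi_{-h}$ gives $2F=0$. The Schwarz
lemma in $h$, on the disc $\eta\le c$, turns (\ref{weak}) into (\ref{step}).
$\square$

\bigskip

8. We return to real $h$ and $\delta$. Consider a vertex with
$0<\tau\le2T\delta^{-2}$, small $|I|$ and $h(\tau^{1/4}+\delta)\le c\tau^{3/2}$.
Lemma 5 applies because $T$ is small. By (\ref{step}) and $\rho\ge\tau^{1/2}$,
$$
|I^+-I|\le Ch^2\big(\tau^{-9/4}+\delta^3\tau^{-3}+\tau^{-7/4}\big)(\tau^+-\tau),
\qquad \tau<\tau^+\le2\tau .
$$
On summing, we find that the total variation of $I$ over the later vertices is at
most
\begin{equation}
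Ch^2\big(\tau^{-5/4}+\delta^3\tau^{-2}+\tau^{-3/4}\big). \label{var}
\end{equation}
So $|I|$ stays small and the iteration continues to $t=-T$. For the model it
continues indefinitely, and $I^\circ$ has a limit. By (\ref{miller}) the limit area
is $\pi h\Lambda$, so
$$
I^\circ_\infty=h\ln(1+e^{2\pi/h})-2\pi=h\ln(1+e^{-2\pi/h}).
$$
We shall prove that, at the last vertex before $t=-T$,
\begin{equation}
I=I^\circ_\infty+O(\delta h^{1/3}). \label{goal}
\end{equation}

Near the fold put $v=h^{2/5}Q$, $\tau=h^{4/5}X$, $E=h^{6/5}\E$. On bounded sets
\begin{equation}
Q_{XX}=6aQ^2+aX+O(\delta+h^{2/5}), \label{p1}
\end{equation}
a perturbation of the first Painlev\'e equation. By the proof of Lemma 1, the
change from $(z,W,W')$ to $(X,Q,Q_X)$ is holomorphic in $\delta$ and $h^{2/5}$. By
Lemma 2, the data $(X,Q,Q_X)$ at $z=L$ are therefore bounded and within
$O(\delta)$ of those of the model. Below $L_1$ is a large constant, $c_2$ is a
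small one chosen after it, and $K$ is chosen after both.

\medskip
{\it Suppose first that $\delta>c_2h^{1/5}$.} Put $\tau_0=L_1h^{2/3}$. Since
$dE/d\tau=P_\tau$, we have $v=O(1)$ and $E=O(\tau_0)$ up to $\tau=2\tau_0$.

For $\tau_0\le\tau\le2\tau_0$ and $v\le2a$ we have $\ddot v=-P_v\ge c\tau_0$. A
stay in $v\le2a$ thus takes a fast time $O(\tau_0^{-1/2})$, during which $\tau$
grows by at most $CL_1^{-3/2}\tau_0$. A passage through $v\ge2a$ takes a bounded
time and contains a vertex. So there is a vertex in $[\tau_0,2\tau_0]$.

At this vertex $\rho=O(h^{2/9})$, and (\ref{near}) gives
$I=O(h^{5/9}+\delta h^{4/9})$. By (\ref{var}) the later change of $I$ is
$O(h^{2/3})$. Also $I_\infty^\circ\le h$. Since $h^{5/9}\le C\delta h^{16/45}$ and
$16/45>1/3$, this proves (\ref{goal}).

\medskip
{\it Now suppose that $\delta\le c_2h^{1/5}$.} We begin with the first turns.
Every real solution of $Q_{XX}=6aQ^2+aX$ reaches $+\infty$ at a finite later $X$.
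Indeed, $Q_{XX}\ge aX$ bounds it below, and $Q_{XX}\ge6aQ^2+a$ for $X\ge1$. The
singularity is a double pole, and $\E_X=-aQ$ gives $\E=O(Q^{1/2})$ near it.

On a sufficiently distant section $Q={\rm const}$, the hypotheses of Lemma 4
therefore hold with strict inequalities. They persist for nearby complex data,
for $|\delta|\le h^{1/5}$ and for small $h$. Lemma 4 carries the solution to a
vertex with bounded $(\E,X)$. It also carries any bounded vertex data back to a
section $Q={\rm const}$.

By compactness, near any bounded set of real data the passage to the next vertex
is holomorphic and bounded in the stretched data and in $\delta h^{-1/5}$. The
size of the neighbourhood does not depend on $h$. So this passage is Lipschitz,
uniformly in small $h$.

The model makes a bounded number of turns before $X$ exceeds $L_1$. Indeed, if
$|\E|$ is large, Lemma 5(a) at the point $(E,0)$ gives
$|\E^+-\E|\le C|\E|^{1/6}$ and $X^+-X\asymp|\E|^{-1/6}$. If $\E$ is bounded, then
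$\E^+-\E=O(1)$ and $X^+-X\asymp1$ by compactness. In both cases
$|\E^+-\E|\le C(1+|\E|)(X^+-X)$. By the discrete Gronwall inequality $\E$ stays
bounded, so the steps in $X$ are bounded below.

Number the vertices of the model from the first one with $X\ge L_1$, and number
those of (\ref{main}) correspondingly. By (\ref{var}), $|I_n^\circ|\le2h$ for all
$n\ge1$. For the model, $I_E\asymp\rho^{-1/2}$ and $I(0,\tau)=O(\tau^{5/4})$ when
$\tau\le1$. It follows that $\rho\asymp\tau^{1/2}$ at these vertices, with constants
independent of $L_1$.

At $\tau=\tau_n^\circ$ we may thus use the following orders of magnitude. The last
column defines $\sigma$.
$$
\begin{array}{c|cccc}
 & m & \Pi & \eta & \sigma\\ \hline
\tau\le1 & \tau^{5/4} & \tau^{-1/4} & h\tau^{-5/4} & \delta\tau^{-1/4}\\
\tau\ge1 & 1 & \tau^{-1/2} & h\tau^{-3/4} & \delta\tau^{1/2}
\end{array}
$$
Put $x_n=|I_n-I_n^\circ|$ and $y_n=|\tau_n-\tau_n^\circ|$. The Lipschitz property of
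the first turns and (\ref{near}) give
$$
x_1\le C_2m_1\sigma_1,\qquad y_1\le C_2\tau_1^\circ\sigma_1,\qquad
\tau_1^\circ\le C_2h^{4/5}.
$$
Here $C_2\ge1$ depends on $L_1$. The constants $C$ in the following induction do
not.

Use $(I,\tau)$ as coordinates. Estimates (\ref{step}) hold on a polydisc about
$(I_n^\circ,\tau_n^\circ,0)$ with radii $cm$, $c\tau$, $c\delta/\sigma$ in
$(I,\tau,\delta)$. While the second orbit stays in half of this polydisc, Cauchy's
estimates give
\begin{align}
x_{n+1}&\le x_n+Cm\eta^3\big(x_n/m+y_n/\tau+\sigma\big), \label{xr}\\
y_{n+1}&\le(1+h\Pi_\tau)y_n
+Ch\Pi\big(x_n/m+\sigma+y_n^2/\tau^2+\eta y_n/\tau\big). \nonumber
\end{align}
The coefficients are taken at the $n$-th vertex of the model.

The factor $1+h\Pi_\tau$ is removed by measuring the lag in periods. Put
$l_n=h\Pi/\tau$. The table gives $c\eta^2\le l_n\le C\eta$, so (\ref{step}) implies
$\Pi_{n+1}=\Pi_n(1+h\Pi_\tau+O(\eta l_n))$. Therefore
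\begin{equation}
\frac{y_{n+1}}{\Pi_{n+1}}\le(1+C\eta l_n)\frac{y_n}{\Pi_n}
+Ch\big(x_n/m+\sigma+y_n^2/\tau^2\big). \label{yr}
\end{equation}
Sums over vertices are comparable with integrals in $d\tau/(h\Pi)$. This gives
$$
\sum_j\eta_jl_j\le C\eta_1,\qquad
\sum_{j<n}h\sigma_j\le C\frac{\tau_n^\circ\sigma_n}{\Pi_n},\qquad
\sum_jm_j\sigma_j\eta_j^3\le Cm_1\sigma_1\eta_1^2 .
$$

We claim that, up to the first vertex with $\tau_n^\circ\ge\delta^{-4/3}$,
$$
x_n\le2C_2m_1\sigma_1,\qquad y_n\le C_3C_2\tau_n^\circ\sigma_n,
$$
with $C_3$ independent of $L_1$. In this range $\sigma\le C(c_2+\delta^{1/3})$, which
is as small as we wish. Assume the claim at the earlier vertices. The polydisc
condition then holds there, and $y_j^2/\tau^2\le\sigma$. Also $x_j/m\le2C_2\sigma$,
because $m\sigma$ increases with $\tau$.

Summing (\ref{yr}) gives $y_n\le CC_2\tau_n^\circ\sigma_n$, which fixes $C_3$.
Summing (\ref{xr}) gives $x_n\le C_2m_1\sigma_1(1+C\eta_1^2)$. Since
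$\eta_1\le L_1^{-5/4}$, the induction closes for large $L_1$.

Thus $I-I^\circ=O(\delta h^{4/5})$ at a vertex with $\tau\asymp\delta^{-4/3}$. After
it, both $I$ and $I^\circ$ change by $O(\delta h^2)$, according to (\ref{var}). This
proves (\ref{goal}).

\medskip
On the last incomplete turn $I$ changes by $O(h\delta^{3/2})=O(\ve^{1/2})$. The
subtraction of $u_-$ in the definition of $J$ moves the phase point by $O(\ve)$,
while the amplitude is $\asymp\mu^{1/2}$. This gives another relative error
$O(\ve^{1/2})$. Since $\delta h^{1/3}=\ve^{1/3}$, we obtain
$$
J/\mu=\A_*+h\ln(1+e^{-2\pi/h})+O(\ve^{1/3}).
$$
On the other hand,
$$
hg\ln(1+e^{S/\ve})=\A_*+hg\ln\big(1+e^{-\A_*/(gh)}\big)
=\A_*+h\ln(1+e^{-2\pi/h})+O(\delta h).
$$
As $\A_*\asymp1$, formula (\ref{law}) follows. The theorem is proved. $\square$

\medskip
{\bf Note 3.} In cases II and III, Lemma 2 was used only on the real axis. So for
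$\mu\ge-K\ve$ the theorem holds for all real solutions with
$u_\pm-r_\pm=O(\ve^2)$ and $(u_\pm-r_\pm)_t=O(\ve)$ at $t=\pm T$.

\bigskip

9. We conclude with what (\ref{law}) says about the questions of \cite{KS}.

If $\mu/\ve\to+\infty$, then $J/A\to1$. This is the rigid regime, and it holds
however close the fold is to the cusp, subject only to that condition. For
(\ref{model}) we have $A=2\pi\mu$, in agreement with \cite{Ki}. The value $\pi$
printed in \cite{KS} is that of the action integral without its factor 2.

If $\mu=\ve k$ with $k$ bounded, then $J=\ve\ln(1+e^{2\pi k})(1+O(\ve^{1/3}))$ for
every $f$. This is the soft regime. In particular $J\sim\ve\ln2$ at $\mu=0$, even
without symmetry. The oscillations do not vanish on the other side of the
Maxwell stratum: if $\mu/\ve\to-\infty$, then $J\sim\ve|g|e^{-B/\ve}$.

For the transcendent $Y$ itself, the theorem says that the action at a point
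$x\to-\infty$ equals $\ln(1+e^{2\pi k})(1+O(|x|^{-1/2}))$, uniformly in
$|k|\le c|x|^{3/2}$.

The theorem also shows how far (\ref{model}) serves as a model for (\ref{main}).
As $\ve,\mu\to0$, the uncorrected law $J\sim\ve\ln(1+e^{2\pi\mu/\ve})$ holds for all
$\mu\ge0$, and for $\mu<0$ when $|\mu|=o(\ve^{3/4})$.

This range cannot be enlarged in general. Take $f=2u^3-tu-\mu+u^4$ with $\mu<0$.
On the stretched root curve, $s=2U^2+1/U+\delta U^3$ and $\omega^2=Us_U$. The first
variation of $\int\omega\,ds$ is therefore $\frac92\delta\int\omega U^2dU$. Its
imaginary part can be computed on the ray $U=-ae^{i\pi/3}l$, $0<l<1$, which gives
$$
B=2\pi|\mu|-B_1|\mu|^{4/3}+O(|\mu|^{5/3}),\qquad
B_1=\frac{9\cdot2^{1/3}}8\int_0^1l^{3/2}\sqrt{1-l^3}\,dl>0 .
$$
At $\mu=-n\ve^{3/4}$, with $n>0$ fixed, the ratio of $J$ to the uncorrected value
tends to $\exp(B_1n^{4/3})\ne1$.

The theorem determines the action, and hence the Kuzmak solution up to a phase
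shift. A uniform formula for the phase shift is not obtained here, and we do not
claim that the exponent $1/3$ in (\ref{law}) is optimal.

\end{document}
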